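\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}{\prod\nolimits^{\pm}_{j}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title[Virtual transfer factors over every local field]
{Virtual Transfer Factors on the Whole Group, over Every Local Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Langlands-Shelstad transfer factor compares conjugacy classes in a
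reductive group over a local field with those in an endoscopic group.
Gordon and Hales showed that, on classical Lie algebras and in large
residual characteristic, its sign is described by formulas in the
language of rings that do not depend on the field. This article extends
their theorem to every connected reductive group, on the whole group,
with arbitrary ramification, over every local field. The formulas are
existential. They come from a closed expression: apart from its
discriminant term and a twist by a quasi-character, the transfer factor
is given by the Hasse invariant of an explicit crossed product algebra.
No $a$-data or $\chi$-data appear in this algebra. It follows that the
transfer factor on a ramified group is a constructible motivic function.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Transfer factors and first order formulas}

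The transfer factor of Langlands and Shelstad \cite{LS} is the weight
with which orbital integrals on a reductive group $G$ are summed when
they are compared with those on an endoscopic group $H$. It is a product
of five terms. One of them, $\Delta_{IV}$, is the square root of the
absolute value of a discriminant. We write $\Delta$ for the product of
the other four.

Gordon and Hales \cite{GH1} considered classical Lie algebras, where
$\Delta$ takes values in $\{-1,0,1\}$. They found three formulas in the
first order language of rings that define the three level sets in every
$p$-adic field of characteristic zero and large residual characteristic.
(Elements of $\mathfrak{so}(2r)$ with a zero eigenvalue were left out.)

Later work uses the richer Denef-Pas language and keeps the residual
characteristic large. Cluckers, Hales, and Loeser \cite{CHL} treated all
unramified Lie algebras. Gordon and Hales \cite[Theorems 3 and 4]{GH2}
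treated all reductive Lie algebras, and a neighborhood of the identity in
the group. They point out that the multiplicative characters in the
definition keep them from reaching the whole group. Casselman, Cely, and
Hales \cite[Appendix]{CCH} reached the whole group for unramified
endoscopic data. In a related direction, Bartling and Ito
\cite[\S7]{BI} have shown that the unramified transfer factor is locally
constant in families of close local fields.

The purpose of this article is to remove the remaining hypotheses and to
return to the language of rings. The group and the endoscopic datum are
arbitrary, and may be wildly ramified. The elements need not be near the
identity. The local field is arbitrary: it may be archimedean, dyadic, or
of characteristic two. We write down a $2$-cocycle $\beta$ of a finite
group, whose values are rational expressions with integer coefficients,
and we prove that
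$$\Delta=\exp(2\pi i\,\inv A_\beta),$$
where $A_\beta$ is the crossed product algebra and $\inv$ is its Hasse
invariant (Theorem \ref{main}). The existence of an isomorphism between
two algebras is an existential condition. So the level sets of $\Delta$
are defined by existential formulas, and finitely many formulas serve all
groups with a given root datum over all local fields.

Two qualifications are needed, and neither can be avoided. First, the
transfer factor on the group depends on an embedding of $L$-groups, and a
change of embedding multiplies it by a quasi-character, possibly of
infinite order. The theorem applies to every embedding that is defined on
a finite Galois group. Any other transfer factor is obtained from one of
these by such a twist (Proposition \ref{all}). Second, to tell a root of
unity from its Galois conjugates, a formula needs a parameter. Ours is a
central simple algebra. Section \ref{limits} shows that the parameter
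cannot be dropped. We do not treat twisted endoscopy.

Several ideas are borrowed. The Tate-Nakayama pairing was brought into
first order logic in \cite{CHL}. The formalism of fixed choices, and the
use of $(G_\ssc\times G_\ssc)/Z_\ssc$ for inner forms, follow
\cite{GH2}. Kottwitz \cite{Ko} described the Lie algebra factor in
characteristic zero without $a$-data. Kaletha \cite{Ka1,Ka2},
reinterpreting computations in \cite{LS}, described the group factor
without $a$-data or $\chi$-data by means of double covers. The torus in
Lemma \ref{chi} is the one that underlies his double cover, and that
lemma is a variant of his Langlands correspondence for the cover. What is
added here is the explicit cocycle on a finite group that does not depend
on the field, and its consequences for definability.

\subsection{Virtual sets}\label{language}

Formulas are written in the language of rings. As in \cite{GH1}, which
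follows Quine, a {\it virtual set} is an expression $\{x:\phi(x)\}$,
where $\phi$ is a formula and $x$ is a tuple of variables. Any further
free variables of $\phi$ are called parameters. A virtual set $\mathbf A$
has a set of points $\mathbf A(F)$ in each field $F$. We call it {\it
existential} if $\phi$ consists of a block of existential quantifiers
followed by a formula without quantifiers.

An algebra of a fixed dimension is coded by its structure constants, an
element by its coordinates, and a linear map by its matrix. We fix a
closed embedding into affine space of each group scheme over $\Z$ that
occurs. Its points in a commutative algebra are then tuples satisfying
polynomial equations, and morphisms are given by polynomials over $\Z$.
Inverses are introduced by existential quantifiers. The statement that
finitely many elements generate the unit ideal is also existential. With
these conventions, we state the definitions in ordinary mathematical
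language.

\section{Virtual Transfer Factors}

\subsection{Fixed choices}

The choices in this subsection and the next involve no local field.

Let $G$ be a split connected reductive group over $\Z$ with a pinning.
Let $T$ be its maximal torus, $X=X^*(T)$, $\Phi$ the set of roots, and
$W$ the Weyl group. Let $G_\ssc$, $T_\ssc$, and $G_\ad$ have their usual
meanings, and let $Z_\ssc$ be the center of $G_\ssc$. Let $P=X^*(T_\ssc)$
and let $Q\subset P$ be the root lattice. The dual group $\hat G$ is also
pinned, with torus $\hat T=X\otimes\C^\times$. We write $u^\lambda$ for
$\lambda\otimes u$. We put $\e(\lambda)=\exp(2\pi i\lambda)$, whether
$\lambda$ is a number or an element of a complexified lattice.

\begin{defn} (endoscopic type)
An {\it endoscopic type} $(G,\Sigma,s,\Lambda)$ consists of $G$ and
\begin{itemize}
\item a finite group $\Sigma$ acting on the based root datum, and hence
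on $G$ and $\hat G$ by pinned automorphisms $\theta_\rho$,
$\rho\in\Sigma$;
\item an element $s\in\hat T$; we put
$\Phi_H=\{\alpha\in\Phi:\alpha^\vee(s)=1\}$ and $R=\Phi\setminus\Phi_H$,
and let $W_H$ be the Weyl group of $\Phi_H$;
\item a subgroup $\Lambda\subset W\rtimes\Sigma$ that fixes $s$, maps
onto $\Sigma$, and satisfies $\Lambda\cap W=W_H$.
\end{itemize}
\end{defn}

We write $\bar x$ for the image of $x\in\Lambda$ in $\Sigma$. Let $H$ be
the split pinned group with torus $T$, roots $\Phi_H$, and the positive
system inherited from $\Phi$. The stabilizer in $\Lambda$ of this
positive system is isomorphic to $\Sigma$. So $\Sigma$ acts on $H$, and
$\Lambda=W_H\rtimes\Sigma$. The dual $\hat H$ is the connected
centralizer of $s$. We give it a pinning with the same positive system.

For $x=w\rtimes\bar x\in W\rtimes\Sigma$, let $n(x)\in G_\ssc(\Z)$ be the
Tits lift of $w$ determined by the pinning. Let
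$\hat n(x)\in\hat G\rtimes\Sigma$ be the Tits lift of $w$ in $\hat G$,
times $\bar x$. The group
$$\cH=\bigcup_{x\in\Lambda}\hat H\,\hat n(x)\subset\hat G\rtimes\Sigma$$
is an extension of $\Sigma$ by $\hat H$.

\begin{defn}\label{aux} (auxiliary datum)
An {\it auxiliary datum} $(H^+,\xi)$ consists of
\begin{itemize}
\item a $\Sigma$-equivariant central extension $1\to C\to H^+\to H\to1$
of split pinned groups, where $C$ is a torus with
$H^1(\Sigma',X^*(C))=0$ for every subgroup $\Sigma'\subset\Sigma$;
\item a homomorphism $\xi:\cH\to\hat H^+\rtimes\Sigma$ over $\Sigma$ that
extends the inclusion $\hat H\subset\hat H^+$.
\end{itemize}
\end{defn}

An induced torus $C$ satisfies the first condition. So a $z$-pair in the
sense of \cite[\S2.2]{KS1} is an auxiliary datum, provided that it is
defined on a finite Galois group. We write $T^+$ for the torus of $H^+$
and $X^+\supset X$ for its character lattice. The group
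$\Lambda=W_H\rtimes\Sigma$ acts on both.

\subsection{Tables of integers}

For $x,y\in\Lambda$, put
\begin{align*}
\Phi(x)&=\{\alpha>0: x^{-1}\alpha<0\},\\
\Phi(x,y)&=\{\alpha>0: x^{-1}\alpha<0,\ (xy)^{-1}\alpha>0\}.
\end{align*}
Let $R(x)$ and $R(x,y)$ be their intersections with $R$. By
\cite[Lemma 2.1.A]{LS},
\begin{equation}\label{tits}
n(x)\,\theta_{\bar x}(n(y))=\epsilon(x,y)\,n(xy),\qquad
\epsilon(x,y)=\prod_{\alpha\in\Phi(x,y)}\alpha^\vee(-1).
\end{equation}
The same lemma holds in the dual groups, with $(-1)^\alpha$ in place of
$\alpha^\vee(-1)$. The coboundary of a $1$-cochain is
$\partial f(x,y)=f(x)+xf(y)-f(xy)$, written multiplicatively when
appropriate.

\begin{defn} (the tables $m$ and $\nu$)
Fix $\eta\in X\otimes\C$ with $\e(\eta)=s$. Order $\C$
lexicographically, real part first. Let $m(\alpha)$ be the largest
integer that is at most $\langle\eta,\alpha^\vee\rangle$. Let
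$\nu(x)\in P$ be the image of $x\eta-\eta\in X$.
\end{defn}

The number $\langle\eta,\alpha^\vee\rangle$ is an integer exactly when
$\alpha\in\Phi_H$, and rounding commutes with integer translations.
Therefore
\begin{gather}
m(\alpha)+m(-\alpha)=\begin{cases}-1,&\alpha\in R,\\
\phantom{-}0,&\alpha\in\Phi_H,\end{cases}\label{m1}\\
\langle x\nu(y),\alpha^\vee\rangle=m((xy)^{-1}\alpha)-m(x^{-1}\alpha).
\label{m2}
\end{gather}
The function $\nu$ is a cocycle. It sends each reflection in $W_H$ into
$Q$, and $W$ acts trivially on $P/Q$. So $\nu(x)$ modulo $Q$ depends only
on $\bar x$.

\begin{defn} (the table $\mu$)
Let $\hat n^+(x)\in\hat H^+\rtimes\Sigma$ be the Tits lift of
$x\in W_H\rtimes\Sigma$. Put
$$c(x)=\hat n^+(x)\,\xi(\hat n(x))^{-1}\in\hat T^+.$$
Fix $\ell(x)\in X^+\otimes\C$ with $\e(\ell(x))=c(x)$ and $\ell(1)=0$.
Put
$$\mu(x,y)=\partial\ell(x,y)+\frac12\sum_{\alpha\in R(x,y)}\alpha.$$
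\end{defn}

The dual form of (\ref{tits}), applied to $\hat G$ and to $\hat H^+$,
gives $\partial c(x,y)=\prod_{\alpha\in R(x,y)}(-1)^\alpha$. Hence
$\mu(x,y)\in X^+$.

\subsection{Pairs of elements}

There are two versions of the transfer factor. The {\it absolute} factor
is a function of one pair of elements, and is defined when the group is
quasi-split and pinned. The {\it relative} factor is a function of two
pairs, and is defined for all inner forms. We treat them together, using
an index set $J=\{1\}$ or $J=\{1,2\}$ and the following notation.
$$
\begin{array}{c|c|c}
 &J=\{1\}&J=\{1,2\}\\ \hline
\Lambda_J&\Lambda&\Lambda\times_\Sigma\Lambda\\
G_J&G_\ssc&(G_\ssc\times G_\ssc)/Z_\ssc\\
T_J&T_\ssc&(T_\ssc\times T_\ssc)/Z_\ssc\\
\nu_J(x)&\nu(x_1)&(\nu(x_1),-\nu(x_2))\\
\pr u_j&u_1&u_1/u_2
\end{array}
$$
Here $x=(x_j)\in\Lambda_J$, and $Z_\ssc$ is embedded diagonally. Since
$\nu(x_1)\equiv\nu(x_2)$ modulo $Q$, the element $\nu_J(x)$ is a
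character of $T_J$. In the relative case, $G_\ad$ is embedded diagonally
in $G_J$. A tuple such as $(n(x_j))_j$ is identified with its image in
$G_J$ and written $n(x)$. We put $N=|\Lambda_J|$.

\begin{defn} (Galois algebra)
Let $D$ be a finite group. A {\it Galois $D$-algebra} is a commutative
unital algebra $L$ of dimension $|D|$, with an action of $D$ by
automorphisms $x_L$, such that the map
$l\otimes l'\mapsto(l\,x_L(l'))_{x\in D}$ from $L\otimes L$ to
$\prod_{x\in D}L$ has nonzero determinant.
\end{defn}

If $D$ maps to $\Sigma$ by $x\mapsto\bar x$, we write
$x_*=\theta_{\bar x}\circ x_L$. This acts on the $L$-points of $G$,
$G_\ad$, and $G_J$. It acts in the same way on $H^+(L)$, through the
pinned action of $\Sigma$ on $H^+$.

\begin{defn} (the domain)
Let $\V$ be the virtual set of tuples
$\pi=(K,z,(\gamma_j,\delta_j)_{j\in J})$ such that, for all
$\rho,\rho'\in\Sigma$,
\begin{itemize}
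\item $K$ is a Galois $\Sigma$-algebra;
\item $z_\rho\in G_\ad(K)$ and $z_{\rho\rho'}=z_\rho\,\rho_*(z_{\rho'})$,
with $z=1$ in the absolute case;
\item $\gamma_j\in H^+(K)$ and $\rho_*(\gamma_j)=\gamma_j$;
\item $\delta_j\in G(K)$ and
$z_\rho\,\rho_*(\delta_j)\,z_\rho^{-1}=\delta_j$.
\end{itemize}
\end{defn}

\subsection{The support}

We use one letter for an element $t\in T^+(L)$ and its image in $T(L)$.
We call $t$ {\it strongly regular} if $\alpha(t)-1$ is a unit for all
$\alpha\in\Phi$ and if, for each $w\ne1$ in $W$, the differences between
the coordinates of $t$ and $wt$ in $T(L)$ generate the unit ideal.

\begin{defn} (diagonalization)
A {\it diagonalization} of $\pi\in\V$ consists of a Galois
$\Lambda_J$-algebra $L$, a $\Lambda_J$-equivariant embedding $K\to L$,
and elements
$$t_j\in T^+(L),\qquad h_j\in H^+(L),\qquad g_j\in G_\ssc(L),$$
such that each $t_j$ is strongly regular and
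$$x_L(t_j)=x_j^{-1}t_j\quad(x\in\Lambda_J),\qquad
\gamma_j=h_jt_jh_j^{-1},\qquad \delta_j=g_jt_jg_j^{-1}.$$
Let $\V_{\ne0}$ be the virtual set of those $\pi$ that have a
diagonalization.
\end{defn}

\subsection{The level sets}

Given a diagonalization, put $g=(g_j)\in G_J(L)$ and
\begin{equation}\label{v}
v_x=n(x)\,x_*(g)^{-1}\,z_{\bar x}^{-1}\,g,\qquad x\in\Lambda_J.
\end{equation}
We will see in Lemma \ref{vlem} that $v_x\in T_J(L)$.

\begin{defn}\label{beta} (the cocycle)
For $x,y\in\Lambda$ and strongly regular $t$, put
$$b(x,y;t)=\mu(x,y)(t)\prod_{\alpha\in\Phi(x,y)}(-1)^{m((xy)^{-1}\alpha)}
\prod_{\alpha\in R(x,y)}\frac1{1-\alpha(t)}.$$
For $x,y\in\Lambda_J$, put
\begin{equation}\label{formula}
\beta(x,y)=\bigl(x\nu_J(y)\bigr)(v_x)\ \pr b(x_j,y_j;t_j)\ \in L^\times.
\end{equation}
Let $A_\beta=\bigoplus_{x\in\Lambda_J}L\,E_x$ be the algebra with product
$$(l\,E_x)(l'E_y)=l\,x_L(l')\,\beta(x,y)\,E_{xy}.$$
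\end{defn}

\begin{defn} (level sets)
Let $\vartheta$ be a tuple of $N^6$ parameters, regarded as the structure
constants of an algebra $B_\vartheta$ of dimension $N^2$. Let
$\V(\vartheta)$ be the virtual set of those $\pi$ that have a
diagonalization with $A_\beta\cong B_\vartheta$. For $d\ge1$, let $\V_d$
be the virtual set of those $\pi$ that have a diagonalization for which
$A_\beta^{\otimes d}$ is isomorphic to the algebra of $N^d\times N^d$
matrices.
\end{defn}

By Section \ref{language}, the virtual sets $\V$, $\V_{\ne0}$,
$\V(\vartheta)$, and $\V_d$ are existential.

\begin{defn} (Lie algebras)
On the Lie algebra no auxiliary datum is needed, and we read $H$ for
$H^+$. The elements $\gamma_j,\delta_j,t_j$ are taken in the Lie algebras
of $H,G,T$. In the definitions of strong regularity and of $b$, we
replace $\alpha(t)-1$ by $d\alpha(t)$. The factor $\mu(x,y)(t)$ is
omitted. Everything else is unchanged.
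\end{defn}

\subsection{Structures}\label{structures}

Let $F$ be a local field, with separable closure $F^s$, Galois group
$\Gamma$, and Weil group $W_F$. Let $\pi\in\V(F)$. Fix an $F$-algebra
homomorphism $\iota:K\to F^s$. It determines a homomorphism
$\varphi_0:\Gamma\to\Sigma$ by
$\sigma\circ\iota=\iota\circ\varphi_0(\sigma)_K$.

Twisting by $\varphi_0$ gives a pinned quasi-split form $G^*$ of $G$ over
$F$. It also gives quasi-split forms of $H$ and $H^+$, which we denote by
the same letters. The cocycle $z$ gives an inner twist $G_z$ of $G^*$. We
have $\gamma_j\in H^+(F)$ and $\delta_j\in G_z(F)$. The group $H$, the
element $s$, and the pullback of $\cH$ to $W_F$ form an endoscopic datum
for $G_z$. (The pullback is a split extension by \cite[\S2.6]{LS}.)

Let $\Delta(\pi)$ be the transfer factor of these data, without
$\Delta_{IV}$. In the absolute case it is the factor $\Delta_0$ of
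\cite[\S3.7]{LS}, normalized by the pinning. In the relative case it is
$\Delta(\gamma_1,\delta_1;\gamma_2,\delta_2)$. The definition is recalled
in Section \ref{factor}.

\subsection{The Main Theorem}

\begin{thm}\label{main}
Fix an endoscopic type and an auxiliary datum. The following statements
hold for the absolute and the relative factor, on the group and on the
Lie algebra, over every local field $F$.
\begin{enumerate}
\item The set $\{\pi\in\V(F):\Delta(\pi)\ne0\}$ equals $\V_{\ne0}(F)$.
\item For every diagonalization of $\pi\in\V(F)$, the algebra $A_\beta$
is central simple of degree $N$ over $F$, and
$$\Delta(\pi)=\e(\inv A_\beta).$$
\item If $B_\vartheta$ is central simple over $F$, and if $d\ge1$, then
\begin{align*}
\{\pi\in\V(F):\Delta(\pi)=\e(\inv B_\vartheta)\}&=\V(\vartheta)(F),\\
\{\pi\in\V(F):\Delta(\pi)^d=1\}&=\V_d(F).
\end{align*}
\end{enumerate}
\end{thm}

The proof is given in Section \ref{proof}. The next proposition, proved
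in Section \ref{auxproof}, shows that no endoscopic datum is missed.

\begin{prop}\label{all}\
\begin{enumerate}
\item Every endoscopic type has an auxiliary datum. For every auxiliary
datum, every local field $F$, and every $K$, the map $H^+(F)\to H(F)$ is
surjective.
\item Every connected reductive group over a local field, together with
an endoscopic datum, arises up to equivalence as in Section
\ref{structures}. For a given root datum, finitely many types suffice for
all local fields, after a change of $s$ that does not affect $H$, $\cH$,
or the transfer factor.
\item Let $(H^\flat,\xi^\flat)$ be any $z$-pair for the endoscopic datum,
defined on the Weil group, and let $\Delta^\flat$ be its transfer factor.
There is a quasi-character $\omega$ of $(H^+\times_HH^\flat)(F)$ such
that, for $(\gamma_j,\gamma^\flat_j)$ in this group,
$$\Delta^\flat\bigl((\gamma_j^\flat,\delta_j)_j\bigr)
=\Delta\bigl((\gamma_j,\delta_j)_j\bigr)\,
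\pr\omega(\gamma_j,\gamma_j^\flat).$$
\end{enumerate}
\end{prop}

\begin{cor}\label{signs}
Consider the Lie algebra factor, and suppose that $s^2$ is central in
$\hat G$. Over every local field, $\Delta$ takes values in $\{0,1,-1\}$.
The three level sets are the points of
$$\V\setminus\V_{\ne0},\qquad \V_1,\qquad \V_{\ne0}\setminus\V_1,$$
which have no parameters.
\end{cor}

The Lie algebras of \cite{GH1} are the cases in which $G$ is classical
and $\Sigma$ has order one, or order two for unitary groups. So the
corollary contains the definability theorem of \cite{GH1}, with no
restriction on the residual characteristic and no excluded elements.

\begin{cor}\label{base}
If $F'/F$ is a finite separable extension of local fields and
$\pi\in\V(F)$, then $\Delta_{F'}(\pi)=\Delta_F(\pi)^{[F':F]}$.
\end{cor}

Both corollaries are deduced in Section \ref{proof}.

\begin{ex}\label{sl2}
Let $G=SL(2)$, with positive root $\alpha$. Let $\Sigma$ have order two,
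let $\eta=\alpha/4$, and let $\Lambda=\{1,x\}$ with $x\alpha=-\alpha$.
Take $H^+=H$ and $\xi(\hat n(x))=\hat n^+(x)$. Then $\ell=0$,
$m(\alpha)=0$, and $\mu(x,x)=x\nu(x)=\alpha/2$.

Consider the absolute case, with $L=K$ a quadratic field extension of
$F$. Write $t=\operatorname{diag}(u,u^{-1})$ and
$v_x=\operatorname{diag}(v,v^{-1})$. In terms of matrix entries,
(\ref{v}) gives $g_{21}=v\,x_L(g_{22})$, and
$\delta_{21}=g_{21}g_{22}(u-u^{-1})$. Thus
$$\beta(x,x)=\frac{vu}{1-u^2}
=\frac{\delta_{21}}{\operatorname{Norm}_{K/F}(g_{22}(u-u^{-1}))}.$$
We recover the familiar formula
$\Delta=\operatorname{sgn}_{K/F}(\delta_{21})$.
\end{ex}

\subsection{Motivic interpretation}

Let $F$ be nonarchimedean, with residue field of order $q$. The product
$$D(\pi)=\pr\prod_{\alpha\in R}(\alpha(t_j)-1)$$
is fixed by $\Lambda_J$, so it lies in $F$. It does not depend on the
diagonalization, and its graph is a virtual set. The omitted term is
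$\Delta_{IV}=q^{-\ord D(\pi)/2}$.

\begin{cor}
There are virtual sets $\mathbf A_1(\vartheta),\ldots,\mathbf
A_N(\vartheta)$ with the following property. For every nonarchimedean
local field $F$, and every $\vartheta$ such that $B_\vartheta$ is central
simple with invariant $1/N$,
$$\Delta\,\Delta_{IV}=\sum_{k=1}^N\e(k/N)\,
1_{\mathbf A_k(\vartheta)(F)}\;q^{-\ord D/2}.$$
If $B_\vartheta$ is any other central division algebra of degree $N$, the
same identity holds with $\Delta$ replaced by a Galois conjugate.
\end{cor}

\begin{proof}
Define $\mathbf A_k(\vartheta)$ by the existence of a diagonalization
with $A_\beta\otimes M_{N^{k-1}}\cong B_\vartheta^{\otimes k}$. This
condition says that $\inv A_\beta=k\inv B_\vartheta$. Now apply Theorem
\ref{main}(2).
\end{proof}

Once $\e(1/N)$ and a square root of the Lefschetz class are adjoined, the
right side is a constructible motivic function in the sense of \cite{CL}.
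This extends \cite[Theorem 4]{GH2} from a neighborhood of the identity to
the whole group, and the result of \cite{CCH} from unramified data to all
data. The parameter $\vartheta$ does the work of the quasi-Frobenius
parameter in \cite{GH2}.

\section{Local theory}

From now on $F$ is a local field, and all objects are actual groups and
algebras over $F$.

\subsection{Two pairings}

Let $S$ be a torus over $F$, with dual $\hat S=X^*(S)\otimes\C^\times$.
We identify the Brauer group of $F$ with $H^2(\Gamma,F^{s\times})$ by
means of crossed products.

Let $\lambda$ be a $1$-cocycle of $\Gamma$ in $S(F^s)$, and let
$\e(\zeta)\in\hat S^\Gamma$. The Tate-Nakayama pairing is the cup product
\begin{equation}\label{TN}
\langle\lambda,\e(\zeta)\rangle=\e\Bigl(\inv\bigl[(\sigma,\tau)\mapsto
(\sigma\tau\zeta-\sigma\zeta)(\lambda_\sigma)\bigr]\Bigr).
\end{equation}

The Langlands pairing between $H^1(W_F,\hat S)$ and $S(F)$ is also
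written $\langle\ ,\ \rangle$. It is functorial in $S$. For an induced
torus it is given by Shapiro's lemma and local class field theory
\cite[\S9]{B}. We use the classical reciprocity map, which sends
uniformizers to the arithmetic Frobenius.

\begin{rem}
The opposite sign in (\ref{TN}) has the effect of replacing $s$ by
$s^{-1}$, which gives another endoscopic type. The variants $\Delta'$ and
$\Delta_D$ of \cite{KS2} are obtained by this change and by inverting the
factor. So they are covered by Theorem \ref{main} as well.
\end{rem}

\subsection{The function $\Delta$}\label{factor}

We recall the definition from \cite[\S\S2, 3, 4.4]{LS}. For fields of
positive characteristic it is carried out in \cite[\S6]{D}. All tori are
transported to $T$ or $T^+$. We suppress $\iota$, and we write
$\sigma_*=\theta_{\varphi_0(\sigma)}\circ\sigma$ and
$z_\sigma=z_{\varphi_0(\sigma)}$.

The pair $(\gamma_j,\delta_j)$ {\it matches} if there is a strongly
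regular $t_j\in T^+(F^s)$ that is conjugate to $\gamma_j$ in $H^+(F^s)$
and whose image is conjugate to $\delta_j$ in $G(F^s)$. If some pair does
not match, then $\Delta(\pi)=0$.

Suppose that all pairs match, and choose the $t_j$. By strong regularity,
there is a unique homomorphism $\varphi_j:\Gamma\to\Lambda$ lifting
$\varphi_0$ such that $\sigma(t_j)=\varphi_j(\sigma)^{-1}t_j$. The
homomorphisms $\varphi_j$ and $\varphi=(\varphi_j)$ twist the split tori
into tori over $F$, and make $\Gamma$ act on the roots. Let $S_j^+$ be
the twist of $T^+$. It is isomorphic to the centralizer of $\gamma_j$,
and $t_j\in S_j^+(F)$.

Choose $g_j,k_j\in G_\ssc(F^s)$ with
$$\delta_j=g_jt_jg_j^{-1},\qquad k_jt_jk_j^{-1}\in G^*(F).$$
The choice of $k_j$ is that of an admissible embedding
\cite[\S1.3]{LS}. The first three terms involve one pair at a time, so we
drop the index $j$ in describing them.

\medskip\noindent{\it The term $\Delta_I$.}
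Choose $a$-data: elements $a_\alpha\in F^{s\times}$ with
$a_{-\alpha}=-a_\alpha$ and $\sigma(a_\alpha)=a_{\sigma\alpha}$. For
$x\in\Lambda$, put
\begin{equation}\label{kappa}
\kappa_x=\prod_{\alpha\in\Phi(x)}\alpha^\vee(a_\alpha).
\end{equation}
Then
$$\Delta_I=\langle\lambda,s\rangle,\qquad
\lambda_\sigma=\kappa_{\varphi(\sigma)}\,n(\varphi(\sigma))\,
\sigma_*(k)^{-1}k\in T_\ssc(F^s).$$

\medskip\noindent{\it The term $\Delta_{II}$.}
Let $F_\alpha$ be the field of definition of $\alpha$, and let $W_\alpha$
be its Weil group. Choose $\chi$-data \cite[\S2.5]{LS}. These are certain
characters $\chi_\alpha$ of $F_\alpha^\times$, or equivalently of
$W_\alpha$, with $\chi_{-\alpha}=\chi_\alpha^{-1}$ and
$\chi_{\sigma\alpha}=\chi_\alpha\circ\sigma^{-1}$. Then
\begin{equation}\label{d}
\Delta_{II}=\prod_{\alpha\in R/\Gamma}\chi_\alpha(d_\alpha),\qquad
d_\alpha=\frac{\alpha(t)-1}{a_\alpha}.
\end{equation}

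\medskip\noindent{\it The term $\Delta_{III_2}$.}
From the $\chi$-data, Langlands and Shelstad construct numbers
$r(w,\alpha)=r(w,-\alpha)^{-1}\in\C^\times$, for $w\in W_F$ and
$\alpha\in\Phi$. We need two of their properties. If $w,w'\in W_F$ have
images $x,y\in\Lambda$, then
\begin{gather}
\frac{r(w,\alpha)\,r(w',x^{-1}\alpha)}{r(ww',\alpha)}=
\begin{cases}-1,&\alpha\in\Phi(x,y)\cup-\Phi(x,y),\\
\phantom{-}1,&\text{otherwise,}\end{cases}\label{r1}\\
r(w,\alpha)=\chi_\alpha(w)\quad\text{for }w\in W_\alpha.\label{r2}
\end{gather}
Equation (\ref{r1}) is \cite[Lemmas 2.4.A and 2.5.A]{LS}, applied in the
lattice freely generated by the positive roots (see also
\cite[\S3.1]{Ka1}).

Equation (\ref{r2}) is read off from the definition in
\cite[\S2.5]{LS}. In the notation used there, $\pm\alpha=w_i^{-1}\lambda$
for an orbit representative $\lambda$, and
$r(w,w_i^{-1}\lambda)$ is $\chi_\lambda(v_0(u_i(w)))$ times a sign that
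comes from a change of gauge. If $w$ fixes $\alpha$, then the sign is $1$
and $u_i(w)=w_iww_i^{-1}\in W_\lambda$. The value is then
$\chi_\lambda(w_iww_i^{-1})=\chi_{w_i^{-1}\lambda}(w)$, as required.

For $\Psi=\Phi$, $\Phi_H$, or $R$, put
$r_\Psi(w)=\prod_{\alpha\in\Psi,\,\alpha>0}r(w,\alpha)^\alpha$. The
embeddings of $L$-groups of tori attached to the $\chi$-data send $w$ to
$r_\Phi(w)\hat n(x)\in\cH$ and to $r_{\Phi_H}(w)\hat n^+(x)$. They differ
by the cocycle
\begin{equation}\label{a}
\mathsf a(w)=r_{\Phi_H}(w)\,\hat n^+(x)\,
\xi\bigl(r_\Phi(w)\hat n(x)\bigr)^{-1}=c(x)\,r_R(w)^{-1}
\end{equation}
in $\hat S^+$. Then $\Delta_{III_2}=\langle\mathsf a,t\rangle$.

\medskip\noindent{\it The term $\Delta_{III_1}$.}
Put $g=(g_j)$ and $k=(k_j)$ in $G_J(F^s)$. Project $\eta$ to
$P\otimes\C$. Let $s_J\in\hat T_J$ be $\e(\eta)$ in the absolute case and
$\e(\eta,-\eta)$ in the relative case. Then
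$$\Delta_{III_1}=\langle u,s_J\rangle^{-1},\qquad
u_\sigma=g^{-1}z_\sigma\,\sigma_*(g)\,\sigma_*(k)^{-1}k\in T_J(F^s).$$
This is the cocycle $hz_\sigma\sigma_*(h)^{-1}$ of \cite[\S3.4]{LS}, for
$h=kg^{-1}$, transported by $k^{-1}$. In the relative case we have
identified the torus $U$ used there with $T_J$, by inverting the second
coordinate.

\medskip
The transfer factor is
$$\Delta(\pi)=\Delta_{III_1}\ \pr
\bigl(\Delta_I\Delta_{II}\Delta_{III_2}\bigr)(\gamma_j,\delta_j).$$
For a $z$-pair, it does not depend on $t_j$, $g_j$, $k_j$, the $a$-data,
or the $\chi$-data (\cite[\S3.7]{LS}, \cite[\S6]{D}). We check in Section
\ref{auxproof} that this remains true for any auxiliary datum.

On the Lie algebra one may take $a_\alpha=d\alpha(t)$, and then
$\Delta=\Delta_{III_1}\pr\Delta_I$; see \cite{Ko}. A change of $t_j$
amounts to a change of Borel subgroup. This does not affect the class of
$\lambda$, in any characteristic \cite[\S2.1]{KS2}.

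\subsection{Auxiliary data}\label{auxproof}

\begin{proof}[Proof of Proposition \ref{all}]
(1) Let $Z$ be the center of $\hat H$. The stabilizer in $\cH$ of the
pinning of $\hat H$ is an extension of $\Sigma$ by $Z$. The quotient of
$Z$ by its torsion subgroup is uniquely divisible. So this extension has
a section $\rho\mapsto h_\rho$ whose cocycle
$o(\rho,\rho')=h_\rho h_{\rho'}h_{\rho\rho'}^{-1}$ satisfies $o^k=1$ for
some $k\ge1$.

Let $\mathcal B_\bullet\to\Z$ be the bar resolution for $\Sigma$, and put
$$M=\operatorname{coker}(\mathcal B_3\to\mathcal B_2)
\cong\ker(\mathcal B_1\to\mathcal B_0).$$
This is a lattice. For every subgroup $\Sigma'$, dimension shifting gives
$H^1(\Sigma',M)=\hat H^{-1}(\Sigma',\Z)=0$. (That is, $M$ is coflasque in
the sense of \cite{CS}.) There is a tautological $2$-cocycle $o_0$ with
values in $M$, and $o$ is its image under an equivariant map $M/kM\to Z$.

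Identify $M/kM$ with the $k$-torsion of $M\otimes\C^\times$ by
$y\mapsto\e(y/k)$. Let $\hat H^+$ be the quotient of
$\hat H\times(M\otimes\C^\times)$ in which each $k$-torsion point is
identified with its image in $Z$. It is a connected reductive group with
a pinned action of $\Sigma$. It contains $\hat H$, and the quotient is a
torus with cocharacter lattice $k^{-1}M\cong M$. Its dual is therefore a
central extension $H^+$ of $H$ by a torus $C$ with $X^*(C)\cong M$.

In $\hat H^+$ we have $o=\e(o_0/k)$. Since $H^2(\Sigma,M\otimes\Q)=0$, we
can write $o_0/k=\partial o_1$. Then
$$\xi(h\,h_\rho)=h\,\e(o_1(\rho))\rtimes\rho\qquad(h\in\hat H)$$
is a homomorphism as in Definition \ref{aux}.

For any auxiliary datum, Tate-Nakayama duality shows that $H^1(F,C)$ is
dual to $H^1(\varphi_0(\Gamma),X^*(C))=0$. So $H^+(F)\to H(F)$ is
surjective.

(2) Start with a group and an endoscopic datum over $F$, and let
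$\cH'\subset\hat G\rtimes W_F$ be the extension of $W_F$ by $\hat H$ that
belongs to the datum. Up to equivalence, $s$ lies in $\hat T$ and is
centralized by $\cH'$. Let $K$ be the compositum of the splitting fields
of a maximal torus of the group and a maximal torus of $H$. Put
$\Sigma=\operatorname{Gal}(K/F)$. The group splits over $K$, so it has
the form $G_z$.

An element of $\cH'$ over $w\in W_K$ acts on $\hat H$ by an inner
automorphism. After multiplication by an element of $\hat H$, it
centralizes $\hat T$, and so lies in $\hat T\times w$. Hence $\cH'$
contains $1\times W_K$, and is the pullback of a subgroup
$\cH\subset\hat G\rtimes\Sigma$. Let $\Lambda$ be the normalizer of
$\hat T$ in $\cH$, modulo $\hat T$. This gives the required type.

The group $\Sigma$ embeds in $GL(X)\times GL(X)$, so its order is bounded
in terms of the rank. The automorphism group of the based root datum is
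arithmetic, so it has finitely many conjugacy classes of finite subgroups
\cite[Ch.~4]{PR}. This leaves finitely many possibilities for the action
of $\Sigma$, for $\Lambda$, and for $\Phi_H$. Finally, $s$ enters the
transfer factor only through $\Phi_H$ and, by (\ref{TN}), through $\nu$.
The same $\nu$ serves for all $s$ in one of the finitely many connected
components of $\hat T^\Lambda$.

(3) Put $H'=H^+\times_HH^\flat$. Its dual contains both $\hat H^+$ and
$\hat H^\flat$. Let $h\in\cH'$ lie over $w\in W_F$. The elements $\xi(h)$
and $\xi^\flat(h)$ act in the same way on $\hat H$. So
$\xi(h)=\mathsf b(w)\xi^\flat(h)$, for a cocycle $\mathsf b$ of $W_F$ in
the center of $\hat H'$. This cocycle defines a quasi-character $\omega$
of $H'(F)$, whose restriction to each maximal torus is given by the
Langlands pairing \cite[\S10]{B}.

Compute the two transfer factors with the same choices. Only
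$\Delta_{III_2}$ differs, and the first expression in (\ref{a}) gives
$\mathsf a^\flat=\mathsf a\,\mathsf b$. The identity follows.
\end{proof}

The kernel of $H^\flat\to H$ is an induced torus, so $H'(F)\to H^+(F)$ is
surjective. The identity just proved therefore shows that $\Delta$, like
$\Delta^\flat$, is independent of the choices made in Section
\ref{factor}.

\section{Proof of the main theorem}

\subsection{Algebraic lemmas}

\begin{lem}\label{exist}
A point $\pi\in\V(F)$ has a diagonalization if and only if each of its
pairs matches.
\end{lem}

\begin{proof}
Given a diagonalization, extend $\iota$ to $L\to F^s$. The images of the
$t_j$ show that the pairs match.

Conversely, suppose that they match, and take $t_j$ and $\varphi$ as in
Section \ref{factor}. Let $L$ be the algebra of functions
$f:\Lambda_J\to F^s$ such that $f(\varphi(\sigma)x)=\sigma(f(x))$, with
the action $(y_Lf)(x)=f(xy)$. It is a Galois $\Lambda_J$-algebra, and its
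homomorphisms to $F^s$ are the evaluations. Embed $K$ by sending $l$ to
the function $x\mapsto\iota(\bar x_K(l))$. The function
$x\mapsto x_j^{-1}t_j$ is a strongly regular point of $T^+(L)$, and $y_L$
acts on it as $y_j^{-1}$.

Evaluation at $x$ sends $\gamma_j$ to a conjugate of
$\theta_{\bar x}^{-1}t_j$, for the action of $\Sigma$ on $H^+$. This
element is $W_H$-conjugate to $x_j^{-1}t_j$. In the same way, $\delta_j$
is sent to a conjugate of the image of $x_j^{-1}t_j$ in $T$.

The algebra $L$ is a product of fields. Over each of them, the possible
$h_j$ form a torsor under the centralizer of $t_j$ in $H^+$, and the
possible $g_j$ form a torsor under its centralizer in $G_\ssc$. By strong
regularity, these centralizers are the split tori $T^+$ and $T_\ssc$. By
Hilbert's Theorem 90, both torsors have rational points.
\end{proof}

For the rest of this subsection, fix a diagonalization. Let $\Lambda_J$
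act on $T_J(L)$ by $x\circ x_L$. Evaluation of characters is then
equivariant.

\begin{lem}\label{vlem}
We have $v_x\in T_J(L)$ and $\partial v(x,y)=(\epsilon(x_j,y_j))_j$.
\end{lem}

\begin{proof}
In the semidirect product of $G_J(L)$ with $\Lambda_J$, put
$$\mathcal M_x=g^{-1}\cdot z_{\bar x}\,x_*\cdot g,\qquad
\mathcal N_x=n(x)\,x_*.$$
Then $v_x=\mathcal N_x\mathcal M_x^{-1}$. Consider the action of these
elements on $(t_j)\in G(L)^J$. The element $\mathcal M_x$ fixes it,
because $z_{\bar x}x_*$ fixes $(\delta_j)$. The element $\mathcal N_x$
fixes it, because it acts on the torus as $x\circ x_L$. So $v_x$
centralizes $(t_j)$, and lies in $T_J(L)$.

It follows that $\mathcal M_x$ also acts on $T_J(L)$ as $x\circ x_L$.
Since $z$ is a cocycle, $\mathcal M_x\mathcal M_y=\mathcal M_{xy}$. Hence
$\mathcal N_x\mathcal N_y=\partial v(x,y)\,\mathcal N_{xy}$. Now compare
with (\ref{tits}).
\end{proof}

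For $x,y\in\Lambda$ and $\alpha\in\Phi$, write $\alpha'=x^{-1}\alpha$ and
$\alpha''=(xy)^{-1}\alpha$. The {\it pattern} of $\alpha$ is the triple
of signs of $(\alpha,\alpha',\alpha'')$. Thus $\Phi(x,y)$ has pattern
$(+,-,+)$, and its negative has pattern $(-,+,-)$. By inspection of the
eight patterns,
\begin{equation}\label{count}
1_{\Phi(x)}(\alpha)+1_{\Phi(y)}(\alpha')-1_{\Phi(xy)}(\alpha)
=1_{\Phi(x,y)}(\alpha)+1_{\Phi(x,y)}(-\alpha).
\end{equation}

Let $\Z[R]$ be the free abelian group on symbols $[\alpha]$,
$\alpha\in R$. Let $Y$ be the quotient of $X^+\oplus\Z[R]$ by the
relations $\alpha=[\alpha]-[-\alpha]$. It is a lattice with an action of
$\Lambda$. A point of the torus with character lattice $Y$ is a pair
$(t,(d_\alpha)_{\alpha\in R})$ with $d_\alpha=\alpha(t)d_{-\alpha}$. Put
$$\ell'(x)=\ell(x)-\frac12\sum_{\alpha\in R(x)}[\alpha]\in Y\otimes\C.$$
By (\ref{count}) and the relation $[\alpha]+[-\alpha]=2[\alpha]-\alpha$,
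\begin{equation}\label{ell}
\partial\ell'(x,y)=\mu(x,y)-\sum_{\alpha\in R(x,y)}[\alpha]\in Y.
\end{equation}

We now adjoin generic $a$-data. Let $L'$ be the ring of Laurent
polynomials over $L$ in variables $a_{j,\alpha}$, for $j\in J$ and
$\alpha>0$. Put $a_{j,-\alpha}=-a_{j,\alpha}$, and let $x\in\Lambda_J$
send $a_{j,\alpha}$ to $a_{j,x_j\alpha}$. Define $\kappa_x\in T_J(L')$ by
(\ref{kappa}) in each coordinate, and define $d_{j,\alpha}$ by (\ref{d}).
Then $d_{j,\alpha}=\alpha(t_j)d_{j,-\alpha}$. So $(t_j,d_j)$ is a point
of the torus with lattice $Y$, and evaluation at this point is an
equivariant map $Y\to L'^\times$. Put
$$\beta'(x,y)=\bigl(x\nu_J(y)\bigr)(\kappa_xv_x),\qquad
\beta''_j(x,y)=\bigl(\partial\ell'(x_j,y_j)\bigr)(t_j,d_j).$$

\begin{lem}\label{adata}
The cochains $\beta'$ and $\beta''_j$ are $2$-cocycles of $\Lambda_J$ in
$L'^\times$. On the group, $\beta$ equals $\beta'\pr\beta_j''$ times a
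coboundary. On the Lie algebra, $\beta$ equals $\beta'$ times a
coboundary after the substitution $a_{j,\alpha}=d\alpha(t_j)$. In both
cases, $\beta$ is a $2$-cocycle.
\end{lem}

\begin{proof}
By (\ref{count}), each coordinate of $\partial\kappa$ has the form
$$\prod_{\alpha\in\Phi(x,y)}\alpha^\vee(a_\alpha)\,
\alpha^\vee(-a_\alpha)^{-1}=\epsilon(x,y).$$
Since $\epsilon^2=1$, Lemma \ref{vlem} shows that $\kappa v$ is a
$1$-cocycle. Its cup product with the cocycle $\nu_J$ is $\beta'$. The
cochain $\beta_j''$ is the image of the cocycle $\partial\ell'$ under an
equivariant map. This proves the first assertion.

The factor $(x\nu_J(y))(v_x)$ is common to $\beta$ and $\beta'$. What
remains can be compared one index at a time, so we drop $j$. Put
$$f(x)=\prod_{\alpha\in\Phi(x)}a_\alpha^{\,m(x^{-1}\alpha)}.$$
Index products by patterns, with $*$ standing for either sign. Then
$$\partial f(x,y)=\prod_{(+,-,*)}a_\alpha^{m(\alpha')}
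\prod_{(*,+,-)}a_\alpha^{m(\alpha'')}
\prod_{(+,*,-)}a_\alpha^{-m(\alpha'')}.$$
By (\ref{m2}),
$$\bigl(x\nu(y)\bigr)(\kappa_x)
=\prod_{(+,-,*)}a_\alpha^{m(\alpha'')-m(\alpha')}.$$
In the product of these two expressions, the exponent of $a_\alpha$ is
$m(\alpha'')$ times the left side of (\ref{count}). Using (\ref{count})
and then (\ref{m1}), we obtain
\begin{align*}
\bigl(x\nu(y)\bigr)(\kappa_x)\;\partial f(x,y)
&=\prod_{\alpha\in\Phi(x,y)}a_\alpha^{m(\alpha'')}
(-a_\alpha)^{m(-\alpha'')}\\
&=\prod_{\alpha\in\Phi(x,y)}(-1)^{m(\alpha'')}
\prod_{\alpha\in R(x,y)}(-a_\alpha)^{-1}.
\end{align*}

On the Lie algebra, the substitution $a_\alpha=d\alpha(t)$ is equivariant
and turns this into $b(x,y;t)$. On the group, (\ref{ell}) gives
$$\beta''(x,y)=\mu(x,y)(t)\prod_{\alpha\in R(x,y)}
\frac{a_\alpha}{\alpha(t)-1}.$$
When we multiply the last two displays, the $a_\alpha$ cancel and leave
$b(x,y;t)$.
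\end{proof}

\subsection{Local lemmas}

The next lemma is standard. We include a proof in order to fix the sign.

\begin{lem}\label{langlands}
Let $S$ be a torus over $F$. Let $l:\Gamma\to X^*(S)\otimes\C$ be a
locally constant cochain such that $\partial l$ takes values in $X^*(S)$.
Then, for $t\in S(F)$,
$$\langle\e(l),t\rangle=\e\bigl(\inv[(\sigma,\tau)\mapsto
\partial l(\sigma,\tau)(t)]\bigr).$$
\end{lem}

\begin{proof}
Give $\hat S$ the discrete topology. The cocycle $\partial l$ represents
the image of $\e(l)$ under the connecting map
$H^1(\Gamma,\hat S)\to H^2(\Gamma,X^*(S))$. So both sides depend only on
the class of $\e(l)$, and both are functorial in $S$.

For $S=\mathbb G_m$, the assertion is the cup product formula for the
reciprocity map \cite[XI, \S3, Proposition 2]{S}. It follows for induced
tori by Shapiro's lemma, because corestriction preserves $\inv$.

If $F$ is archimedean, then $S$ is a product of induced tori and real
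circle groups. For a circle group, $H^1(\Gamma,\hat S)=0$. This settles
the archimedean case.

If $F$ is nonarchimedean, embed $S$ in an induced torus $S_1$, with
quotient $S_2$. The obstruction to lifting the class of $\e(l)$ to
$H^1(\Gamma,\hat S_1)$ lies in
$H^2(\Gamma,\hat S_2)\cong H^3(\Gamma,X^*(S_2))$. This group vanishes,
because $\Gamma$ has strict cohomological dimension two
\cite[\S7.2]{NSW}. Functoriality reduces the assertion to $S_1$.
\end{proof}

\begin{lem}\label{chi}
For one matching pair, in the notation of Section \ref{factor},
$$\Delta_{II}\Delta_{III_2}=\e\Bigl(\inv\bigl[(\sigma,\tau)\mapsto
\bigl(\partial\ell'(\varphi(\sigma),\varphi(\tau))\bigr)(t,d)\bigr]\Bigr).$$
\end{lem}

\begin{proof}
Let $S_R$ and $S_Y$ be the tori over $F$ with character lattices $\Z[R]$
and $Y$, where $\Gamma$ acts through $\varphi$. The torus $S_R$ is
induced, with $S_R(F)=\prod_{\alpha\in R/\Gamma}F_\alpha^\times$. We have
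$S_Y\subset S^+\times S_R$ and $(t,d)\in S_Y(F)$.

For $w\in W_F$ with image $x\in\Lambda$, put
$$\mathsf f(w)=\prod_{\alpha\in R}r(w,\alpha)^{[\alpha]}
\prod_{\alpha\in R(x)}(-1)^{[\alpha]}\in\hat S_R.$$
By (\ref{r1}) and (\ref{count}), the two products have the same
coboundary, and its square is $1$. So $\mathsf f$ is a cocycle. If
$w\in W_\alpha$, then $\alpha\notin R(x)$, and by (\ref{r2}) the
coordinate of $\mathsf f(w)$ at $[\alpha]$ is $\chi_\alpha(w)$. By
Shapiro's lemma,
$$\langle\mathsf f,d\rangle=\prod_{\alpha\in R/\Gamma}
\chi_\alpha(d_\alpha)=\Delta_{II}.$$

Functoriality now gives
$\Delta_{II}\Delta_{III_2}=\langle\mathsf a\,\mathsf f,(t,d)\rangle$,
where the product of cocycles is taken in $\hat S_Y$. In $Y$ we have
$[\alpha]-[-\alpha]=\alpha$, so the first product in $\mathsf f(w)$
becomes $r_R(w)$. It cancels the factor $r_R(w)^{-1}$ in (\ref{a}).
Therefore
$$\mathsf a(w)\,\mathsf f(w)=c(x)\prod_{\alpha\in R(x)}(-1)^{[\alpha]}
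=\e(\ell'(x)).$$
The $\chi$-data have disappeared, and the cocycle factors through a
finite quotient of $\Gamma$. Apply Lemma \ref{langlands} to $S_Y$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{proof}

The factor $\Delta(\pi)$ is nonzero exactly when all pairs match. So (1)
is Lemma \ref{exist}.

For (2), fix a diagonalization. Extend $\iota$ to $L\to F^s$, and define
$\varphi:\Gamma\to\Lambda_J$ by
$\sigma\circ\iota=\iota\circ\varphi(\sigma)_L$. We compute $\Delta(\pi)$
with the choices $\iota(t_j)$ and $\iota(g_j)$. Then $\varphi$ is the
homomorphism of Section \ref{factor}. Choose the $k_j$, the $a$-data, and
the $\chi$-data arbitrarily, except that on the Lie algebra we take
$a_{j,\alpha}=d\alpha(\iota t_j)$.

The $a$-data extend $\iota$ to a homomorphism $L'\to F^s$, which still
intertwines $\varphi(\sigma)$ with $\sigma$. So a $2$-cocycle $\psi$ of
$\Lambda_J$ in $L'^\times$ gives a Galois cocycle
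$(\sigma,\tau)\mapsto\iota\psi(\varphi(\sigma),\varphi(\tau))$. Let
$I(\psi)\in\Q/\Z$ be its invariant. The map $I$ is additive and vanishes
on coboundaries.

By functoriality, $\pr\Delta_I=\langle\lambda,s_J\rangle$, where
$\lambda=(\lambda_j)$ is regarded as a cocycle in $T_J$. With
$x=\varphi(\sigma)$, we have
$$\lambda_\sigma u_\sigma^{-1}
=\kappa_x\,n(x)\,\sigma_*(k)^{-1}k\cdot
k^{-1}\sigma_*(k)\,\sigma_*(g)^{-1}z_\sigma^{-1}g
=\iota(\kappa_xv_x).$$
By (\ref{TN}),
\begin{equation}\label{first}
\Delta_{III_1}\pr\Delta_I=\langle\lambda u^{-1},s_J\rangle
=\e(I(\beta')).
\end{equation}
On the Lie algebra, this is all of $\Delta(\pi)$. On the group, Lemma
\ref{chi} shows that the remaining terms for the $j$th pair contribute
$\e(I(\beta''_j))$. In both cases Lemma \ref{adata} gives
$$\Delta(\pi)=\e(I(\beta)).$$

Since $\beta$ is a $2$-cocycle, $A_\beta$ is a crossed product over a
Galois algebra. It is therefore central simple of degree $N$
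\cite[Appendix]{AG}. Let $e_0$ be the primitive idempotent of $L$ with
$\iota(e_0)=1$. Its stabilizer in $\Lambda_J$ is $\varphi(\Gamma)$, which
is the Galois group of the field $e_0L$. The algebra $e_0A_\beta e_0$ is
the classical crossed product of this field with the restriction of
$e_0\beta$. It has the same Brauer class as $A_\beta$. Hence
$\inv A_\beta=I(\beta)$, which proves (2).

Two central simple algebras of the same degree over a local field are
isomorphic if and only if they have the same invariant. So (3) follows
from (1) and (2). \qed

\begin{proof}[Proof of Corollary \ref{signs}]
If $s^2$ is central, then the projection of $2\eta$ lies in $P$. So
$s_J^2=1$, and (\ref{first}) shows that the nonzero values of $\Delta$
are $\pm1$. Apply parts (1) and (3) of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{base}]
Matching is a condition over $F^s$, so the two sides vanish together. A
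diagonalization over $F$ is also one over $F'$, with crossed product
$A_\beta\otimes_FF'$. The invariant of this algebra is
$[F':F]\inv A_\beta$.
\end{proof}

\subsection{Limits of the theorem}\label{limits}

We end by showing that neither the quantifiers nor the parameter can be
removed from Theorem \ref{main}(3).

\begin{prop}\
\begin{enumerate}
\item Suppose that $\Delta$ takes the value $-1$ over some local field,
as in Example \ref{sl2}. Then no universal formula without parameters
defines $\{\Delta=1\}$ in all local fields, and no existential formula
without parameters defines $\{\Delta=-1\}$ in all local fields.
\item There are fixed choices for which no formula without parameters,
even in the language of valued fields, defines $\{\Delta=\e(1/3)\}$ in
$\Q_p$ for all large $p$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $\Delta_F(\pi)=-1$, then $F\ne\C$, so $F$ has a separable
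quadratic extension $F'$. By Corollary \ref{base}, $\Delta_{F'}(\pi)=1$.
But universal formulas pass from $F'$ to $F$, and existential formulas
pass from $F$ to $F'$.

(2) Let $E$ be the cubic subfield of the seventh cyclotomic field. Let
$\Sigma=\operatorname{Gal}(E/\Q)$, and let $\chi$ be a faithful character
of $\Sigma$. Take $G=H=H^+=\mathbb G_m$ with the trivial action, $s=1$,
and $\xi(y,\rho)=(y\chi(\rho)^{-1},\rho)$. Take $K=E\otimes\Q_p$, coded
in a fixed basis of $E$. If $p\ne7$ and $\gamma=\delta$ is a uniformizer,
then the absolute factor is $\chi(\mathrm{Frob}_p)$. A formula for the
level set would thus give a sentence that holds in $\Q_p$, for large $p$,
exactly when $\chi(\mathrm{Frob}_p)=\e(1/3)$.

By the theorems of Ax-Kochen \cite{AK} and Ax \cite{Ax}, the set of
primes $p$ for which a sentence holds in $\Q_p$ is, up to a finite set, a
Boolean combination of sets of the form
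$\{p: f\text{ has a root modulo }p\}$ with $f\in\Z[y]$. Take a finite
Galois extension of $\Q$ that contains $E$ and splits the polynomials
involved. An element of its Galois group fixes a root of $f$ if and only
if its inverse does. But inversion exchanges the values $\e(1/3)$ and
$\e(-1/3)$ of $\chi$. Each element is a Frobenius element for infinitely
many primes, by Chebotarev's theorem. This is a contradiction.
\end{proof}

\end{document}
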